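# The exact rate of contraction of logistic Gaussian process posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Vaart and van Zanten bounded the contraction rate of a Gaussian process posterior through the concentration function of the prior. We determine the rate itself, for density estimation and for logistic classification with fixed covariates. For every Gaussian prior with bounded variance function, every true density and every sample size, the squared Hellinger risk of the posterior is comparable to $b_n^2+\sum_k\lambda_k/(1+n\lambda_k)$. Here $b_n$ is a deterministic bias, the $\lambda_k$ are covariance eigenvalues, and the constants depend only on the variance bound. A matching lower bound in probability yields a necessary and sufficient condition for contraction at a given rate. We also show that, for every log-concave prior on the natural parameter of an exponential family, prior mass alone implies contraction.

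## 1. Previous results

Let $W$ be a centred Gaussian process with reproducing kernel Hilbert space (RKHS) $\mathbb H$, and use $p_W=e^W/\int e^W d\nu$ as a prior on densities. Suppose that $W$ is tight in the space of bounded functions and that the true log density $w_*=\log p_*$ lies in its support. Van der Vaart and van Zanten [1, Theorems 2.1 and 3.1] proved that the posterior contracts in Hellinger distance at any rate $\varepsilon_n$ satisfying

$$\inf_{f\in\mathbb H:\ \|f-w_*\|_\infty<\varepsilon_n}\|f\|_{\mathbb H}^2-\log\Pr(\|W\|_\infty<\varepsilon_n)\le n\varepsilon_n^2. \tag{1}$$

The closest later results that I know are the following.

* **Lower bounds.** Castillo [2] proved lower bounds in terms of the same concentration function. They match the upper bounds under a regular variation condition. In density estimation, however, his lower bounds are in the uniform norm and his upper bounds are in Hellinger distance. He asked for results in a common distance [2, Section 3.2].
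* **Effective dimension.** Spokoiny and Panov [3] proved finite-sample concentration and Gaussian approximation results in terms of an effective dimension. They assume a sub-Gaussian score and local bounds on higher derivatives. Most of their results need effective dimension much smaller than $n^{1/3}$, whereas Brownian motion has effective dimension of order $n^{1/2}$. Marteau-Ferey, Ostrovskii, Bach and Rudi [4] proved bias–variance upper bounds for penalized likelihood estimators. They assume that the risk has a minimizer in $\mathbb H$, and their sample-size conditions exclude the penalty $1/n$ of a posterior mode.
* **Stronger norms.** Dolera, Favaro and Giordano [5] obtained upper bounds in Sobolev norms for Gaussian series priors, under smoothness assumptions and a link condition on the Fisher information.
* **Other priors.** Agapiou, Dashti and Helin [6] extended [1] to $p$-exponential priors. Their entropy bound has an extra term that worsens the rates in density estimation. Giordano [7] obtained optimal rates for suitably tuned Besov–Laplace priors. Prior mass alone is known to suffice for fractional posteriors [8, 9], but in general it does not suffice for the ordinary posterior [10].

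Theorem 1 below replaces the sufficient condition (1) by a two-sided formula. It makes no assumption on the truth, the eigenvalue decay or the regularity of the sample paths. In particular, it answers Castillo's question. Theorem 3 removes the entropy and sieve conditions for all log-concave priors. To my knowledge both are new.

## 2. Results

### 2.1 Setting

Let $(\mathcal X,\nu)$ be a probability space. Give $\Omega=\{1,\dots,n\}\times\mathcal X$ the product $\bar\nu$ of the uniform distribution and $\nu$. A *family* is a function $p$ on $\Omega$ such that each $p(i,\cdot)$ is a $\nu$-probability density. We write $P$ for the probability measure $p\,d\bar\nu$, and $Pf$ or $P[f]$ for integrals. Put

$$h^2(p,q)=\int(\sqrt p-\sqrt q)^2d\bar\nu,\qquad K(p,q)=P\log\frac pq,\qquad J(p,q)=K(p,q)+K(q,p).$$

Then $h^2\le K\le J$.

We observe independent $X_1,\dots,X_n$, where $X_i$ has density $p_*(i,\cdot)$ for an arbitrary family $p_*$. Expectation over the data is denoted by $\mathbb E$. The prior is the law of $p_W$, where

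$$p_w(i,x)=\frac{e^{w(i,x)}}{\int e^{w(i,y)}d\nu(y)},\qquad W=\sum_k Z_k\phi_k,\qquad \sup_\Omega\sum_k\phi_k^2\le\kappa^2. \tag{2}$$

The $Z_k$ are independent standard normal variables, the $\phi_k$ are measurable, and $\kappa\ge1$. The posterior is denoted by $\Pi_n$.

* Density estimation is the case where nothing depends on $i$. Every prior in [1, Theorem 3.1] has the form (2): normalize $\nu$ and expand $W$ along an orthonormal basis of $\mathbb H$.
* Logistic classification with covariates $z_1,\dots,z_n$ is the case $\mathcal X=\{0,1\}$, with $\nu$ uniform and $W(i,x)=xW'(z_i)$ for a Gaussian process $W'$.

Write $\phi=(\phi_k)$, and $p_\theta=p_{\theta\cdot\phi}$ for $\theta\in\ell^2$. Define

$$m=\operatorname*{argmin}_{\theta\in\ell^2}\Big\{-nP_*\log p_\theta+\tfrac12|\theta|^2\Big\},\qquad b_n=h(p_m,p_*). \tag{3}$$

The objective is continuous and strongly convex, so $m$ exists and is unique. Since $h^2\le K$,

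$$b_n^2\le\inf_{f\in\mathbb H}\Big\{K(p_*,p_f)+\frac{\|f\|_{\mathbb H}^2}{2n}\Big\}. \tag{4}$$

For a family $p$, put

$$\phi^p(i,x)=\phi(i,x)-\int\phi(i,y)p(i,y)\,d\nu(y),\qquad \Sigma_p=P[\phi^p\otimes\phi^p].$$

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma_*=\Sigma_{p_*}$. In density estimation they are the Karhunen–Loève eigenvalues of $W-P_*W$ in $L^2(P_*)$. Define

$$v_n=\sum_k\frac{\lambda_k}{1+n\lambda_k},\qquad r_n^2=b_n^2+v_n.$$

### 2.2 The exact rate

**Theorem 1.** *There is a constant $C$, depending only on $\kappa$, such that the following hold for every $n$, every prior (2) and every $p_*$.*

*(i) The posterior risk satisfies*
$$C^{-1}r_n^2\le \mathbb E\int h^2(p,p_*)\,d\Pi_n(p)\le Cr_n^2.$$

*(ii) If $nv_n>1/2$, then for all $0<\eta<1$,*
$$\mathbb E\,\Pi_n\big(h(p,p_*)<\eta r_n\big)\le \frac{C}{\log(1/\eta)}.$$

In density estimation with a fixed prior and truth, $nv_n>1/2$ for all large $n$ unless $\lambda_1=0$.

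As usual, call $\varepsilon_n>0$ a *contraction rate* if $\mathbb E\,\Pi_n(h(p,p_*)>M_n\varepsilon_n)\to0$ for every $M_n\to\infty$.

**Corollary 2.** *Let the prior and the truth depend on $n$ in any way, with $\kappa$ fixed and $nv_n>1/2$ for large $n$. Then $\varepsilon_n$ is a contraction rate if and only if $r_n=O(\varepsilon_n)$. Moreover, $\mathbb E\,\Pi_n(h(p,p_*)\le\zeta_n)\to0$ whenever $\zeta_n=o(r_n)$.*

*Proof.* Sufficiency follows from (i) and Markov's inequality. The last assertion follows from (ii). If $r_n/\varepsilon_n\to\infty$ along a subsequence, take $M_n=(r_n/\varepsilon_n)^{1/2}$ on it. Then $M_n\varepsilon_n=o(r_n)$ there, so $\varepsilon_n$ is not a contraction rate. ∎

### 2.3 All log-concave priors

Let $\mathbb B$ be a separable Banach space. A Borel probability measure $\Pi$ on $\mathbb B$ that is log-concave satisfies $\Pi(\frac12E+\frac12F)^2\ge\Pi(E)\Pi(F)$ for all compact $E,F$, and this is all we use. Gaussian and $p$-exponential measures are log-concave [11, 6].

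For the next theorem the data are i.i.d. pairs $(\xi_i,X_i)$, and $X_i$ has conditional density $p_*(\cdot\mid\xi_i)$ with respect to a $\sigma$-finite measure. The model is a jointly measurable family of conditional densities

$$p_w(x\mid z)=\exp\{\tau_{z,x}(w)-A_z(w)\},\qquad w\in\mathbb B,$$

with $\tau_{z,x}\in\mathbb B^*$ and $A_z$ finite. This includes density estimation (constant $\xi_i$), and logistic, Poisson and known-variance Gaussian regression with random design. Here $h^2$, $K$ and $V(p,q)=P\log^2(p/q)$ are averaged over the law of the covariate.

**Theorem 3.** *Let $\Pi$ be log-concave, with $\Pi(K(p_*,p_w)<\infty)>0$. Then*

$$\mathbb E\log\int e^{nh^2(p_w,p_*)/8}\,d\Pi_n(w)\le-\frac12\log\int e^{-2nK(p_*,p_w)}\,d\Pi(w). \tag{5}$$

*If also $\Pi\big(K(p_*,p_w)\le\varepsilon^2,\ V(p_*,p_w)\le\varepsilon^2\big)\ge e^{-cn\varepsilon^2}$, then with probability at least $1-7/(n\varepsilon^2)$, for all $M>0$,*

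$$\Pi_n\big(h(p_w,p_*)>M\varepsilon\big)\le e^{-(M^2-4c-16)n\varepsilon^2/8}. \tag{6}$$

In density estimation, $K$ and $V$ are $O(\varepsilon^2)$ on $\{\|w-w_*\|_\infty\le2\varepsilon\}$ when $\varepsilon\le1$ [1, Lemma 3.1]. Under (1), this set has prior mass at least $e^{-n\varepsilon_n^2}$ for $\varepsilon=\varepsilon_n$ [1, (2.4)]. Hence (6) contains [1, Theorem 3.1]. The same argument removes the entropy loss in [6].

Combining (5), Jensen's inequality and Theorem 1(i) also shows that **$r_n=O(\varepsilon_n)$ for every solution of (1)**.

### 2.4 Examples

The examples concern density estimation on $[0,1]$ and are proved in Section 8. Put $e_k(x)=\sqrt2\cos\pi kx$.

**Corollary 4 (Brownian motion).** *Let $W$ be Brownian motion. Let $w_*=\log p_*$ be bounded and measurable, and put $a_k=\int w_*e_k$. Then, with constants depending only on $\|w_*\|_\infty$,*

$$r_n^2\asymp n^{-1/2}+\sum_{k\ge1}a_k^2\min(1,k^2/n)^2.$$

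*In particular, for $0<\beta\le1/2$, the sequence $n^{-\beta/2}$ is a contraction rate if and only if $\sum_{k>j}a_k^2=O(j^{-2\beta})$. No sequence that is $o(n^{-1/4})$ is a contraction rate.*

The next two examples show that (1) need not give the right order.

**Example A.** Let $W=\sum_ke^{-k}Z_ke_k$ and $p_*=p_f$ with $f\in\mathbb H$. Then $r_n\asymp\sqrt{\log n/n}$, whereas (1) forces $\varepsilon_n\gtrsim\log n/\sqrt n$.

**Example B.** Let $W=\sum_kZ_kg_k/\log(k+1)$, where $g_k\ge0$ is continuous, has maximum $1$, and is supported in $(2^{-k},2^{1-k})$. Let $p_*=1$. The hypotheses of [1] hold and $r_n\lesssim\sqrt{\log n/n}$, whereas (1) forces $\varepsilon_n\gtrsim1/\log n$.

### 2.5 Method

We compare the posterior with its mode by integration by parts, as in the Cramér–Rao and van Trees inequalities [12]. We compare the mode with $m$ by a leave-one-out argument, in the spirit of [13, 14], together with a Hessian comparison as in [15].

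The main point is that the densities involved need not be uniformly comparable. The set on which comparability fails costs only a multiple of its probability, and this cost can be absorbed.

Theorem 3 applies to the posterior Maurey's method [16] of deriving concentration from the Prékopa–Leindler inequality.

## 3. Preliminaries

Until the last step of Section 6, assume that $\phi$ takes values in $\mathbb R^N$. In Sections 3–6, constants in $\lesssim$ depend only on $\kappa$. We write $b,v,r$ for $b_n,v_n,r_n$, and $\Sigma_\theta$ for $\Sigma_{p_\theta}$.

Put

$$U(\theta)=\sum_{i=1}^n\log\int e^{\theta\cdot\phi(i,x)}d\nu(x)+\tfrac12|\theta|^2,\qquad t=\sum_{i=1}^n\phi(i,X_i).$$

Then $\nabla U(\theta)=nP_\theta\phi+\theta$ and $\nabla^2U(\theta)=I+n\Sigma_\theta$. So $\nabla U$ has a smooth, 1-Lipschitz inverse $\vartheta$.

The posterior of $\theta$ is $\mu(d\theta)\propto e^{t\cdot\theta-U(\theta)}d\theta$. Its mode is $\hat\theta=\vartheta(t)$, while $m=\vartheta(\mathbb Et)$. Write

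$$\hat p=p_{\hat\theta},\qquad s(\theta)=h(p_\theta,p_*),\qquad \hat s=s(\hat\theta),\qquad \rho^2=\mu[s^2].$$

Directly from the definitions,

$$(\nabla U(\theta)-\nabla U(\theta'))\cdot(\theta-\theta')=nJ(p_\theta,p_{\theta'})+|\theta-\theta'|^2, \tag{7}$$

$$\|\log(p_\theta/p_{\theta'})\|_\infty\le2\kappa|\theta-\theta'|. \tag{8}$$

The integrands in $h^2$ and in $J=\int(p-q)\log(p/q)\,d\bar\nu$ are nonnegative. Restricting the integrals gives, for $L\ge1$,

$$P(q\le p/4)\le4h^2(p,q),\qquad P(q\le e^{-L}p)\le 2J(p,q)/L. \tag{9}$$

For positive semidefinite $\Sigma$, let $\psi(\Sigma)=\operatorname{tr}\Sigma(I+n\Sigma)^{-1}$, so that $v=\psi(\Sigma_*)$. The derivative of $\psi$ in a direction $\Delta\succeq0$ is $\operatorname{tr}\Delta(I+n\Sigma)^{-2}\in[0,\operatorname{tr}\Delta]$. Hence, for $c\ge1$ and $\Delta\succeq0$,

$$\Sigma\preceq c\Sigma'+\Delta\quad\Longrightarrow\quad\psi(\Sigma)\le c\,\psi(\Sigma')+\operatorname{tr}\Delta. \tag{10}$$

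Define $G_p:\mathbb R^N\to L^2(\bar\nu)$ by $G_pu=\sqrt p\;u\cdot\phi^p$. Then $G_p^*G_p=\Sigma_p$. We abbreviate $G_\theta=G_{p_\theta}$ and $G_*=G_{p_*}$.

**Lemma 5.** *Let $p,q$ be families.*

*(a) $\|G_p-G_q\|_{HS}\le4\kappa h(p,q)$. Consequently $\Sigma_p\preceq2\Sigma_q+\Delta$, where $\Delta\succeq0$ and $\operatorname{tr}\Delta\le32\kappa^2h^2(p,q)$.*

*(b) Let $L\ge0$ and $S=\{q<e^{-L}p\}$. There is a matrix $\Sigma^\circ\succeq0$ with*
$$\Sigma^\circ\preceq\Sigma_p,\qquad\Sigma^\circ\preceq e^L\Sigma_q,\qquad\operatorname{tr}(\Sigma_p-\Sigma^\circ)\le4\kappa^2P(S).$$
*In particular, $\Sigma_p\preceq e^L\Sigma_q$ if $S$ is empty.*

*Proof.* (a) Write
$$\sqrt p\,\phi^p-\sqrt q\,\phi^q=(\sqrt p-\sqrt q)\phi^p+\sqrt q\,(\phi^p-\phi^q).$$
We have $|\phi^p|\le2\kappa$. The vector $\phi^p-\phi^q$ depends only on $i$, and its length is at most
$$\kappa\|p(i,\cdot)-q(i,\cdot)\|_1\le2\kappa\big\|\sqrt{p(i,\cdot)}-\sqrt{q(i,\cdot)}\big\|_2.$$
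So each of the two terms has $L^2(\bar\nu)$-norm at most $2\kappa h(p,q)$. For the consequence, take $\Delta=2(G_p-G_q)^*(G_p-G_q)$.

(b) Let $c(i)$ be the mean of $\phi$ under $P$ conditioned on $S^c\cap(\{i\}\times\mathcal X)$, with $c(i)=0$ if this set is null. Put $\Sigma^\circ=\int_{S^c}(\phi-c)^{\otimes2}dP$.

Centring at the mean minimizes a second moment matrix. Replacing $\phi-c$ by $\phi^p$ therefore gives $\Sigma^\circ\preceq\Sigma_p$. Replacing it by $\phi^q$, and using $p\le e^Lq$ on $S^c$, gives $\Sigma^\circ\preceq e^L\Sigma_q$. For the same reason,
$$\Sigma_p\preceq\int(\phi-c)^{\otimes2}dP=\Sigma^\circ+\int_S(\phi-c)^{\otimes2}dP.$$
The trace bound follows because $|\phi-c|\le2\kappa$. ∎

Put $\bar\Sigma=\mu[\Sigma_\theta]$. Averaging (a) over $\mu$ gives

$$\bar\Sigma\preceq2\Sigma_*+\bar\Delta,\qquad \bar\Delta\succeq0,\qquad\operatorname{tr}\bar\Delta\le32\kappa^2\rho^2. \tag{11}$$

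Finally, for $0<a<1$ and $R>0$, fix a $C^1$ function $\chi_{a,R}:[0,\infty)\to[0,1]$ with

$$\chi_{a,R}=1\text{ on }[0,a^2R],\qquad\chi_{a,R}=0\text{ on }[aR,\infty),\qquad|y\chi_{a,R}'(y)|\le\frac2{\log(1/a)}. \tag{12}$$

A smooth step in the variable $\log y$ has these properties.

## 4. The posterior for fixed data

The results of this section hold for every data set. Put $g(\theta)=\nabla U(\theta)-t$.

The measure $\mu$ has Gaussian tails. Hence $\mu[\operatorname{div}\Xi]=\mu[\Xi\cdot g]$ for every $C^1$ vector field $\Xi$ with bounded derivative. In particular,

$$\mu[g(\theta-\hat\theta)^\top]=I,\qquad\mu[gg^\top]=I+n\bar\Sigma. \tag{13}$$

**Lemma 6.** *(a) $\mu[J(p_\theta,\hat p)]\lesssim v+\min(\rho^2,\hat s^2)$.*

*(b) $\operatorname{Var}_\mu(s^2)\le\rho^2/n$.*

*Proof.* (a) Let $F=I+n\bar\Sigma$. By (13),
$$0\le\mu|\theta-\hat\theta-F^{-1}g|^2=\mu|\theta-\hat\theta|^2-\operatorname{tr}F^{-1}.$$
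Since $g=\nabla U(\theta)-\nabla U(\hat\theta)$, equations (7) and (13) give
$$n\mu[J(p_\theta,\hat p)]=N-\mu|\theta-\hat\theta|^2\le\operatorname{tr}(I-F^{-1})=n\psi(\bar\Sigma).$$
By (10) and (11), $\psi(\bar\Sigma)\lesssim v+\rho^2$. This is the first bound.

For the second, apply Lemma 5(b) with $p=p_\theta$, $q=\hat p$ and $L=16\kappa^2$. By (9), $\Sigma_\theta\preceq e^L\Sigma_{\hat\theta}+\Delta_\theta$, where $\Delta_\theta\succeq0$ and $\operatorname{tr}\Delta_\theta\le\frac12J(p_\theta,\hat p)$. Averaging and using (10),
$$\mu[J(p_\theta,\hat p)]\le\psi(\bar\Sigma)\le e^L\psi(\Sigma_{\hat\theta})+\tfrac12\mu[J(p_\theta,\hat p)].$$
The last term is finite and can be absorbed. Lemma 5(a) and (10) give $\psi(\Sigma_{\hat\theta})\lesssim v+\hat s^2$.

(b) The map $f(\theta)=\sqrt{p_\theta}-\sqrt{p_*}\in L^2(\bar\nu)$ has norm $s$ and derivative $\frac12G_\theta$. So, for all $u\in\mathbb R^N$,
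$$(u\cdot\nabla s^2)^2=\langle f,G_\theta u\rangle^2\le s^2\,u^\top\Sigma_\theta u\le\frac{s^2}n\,u^\top\nabla^2U\,u.$$
Now apply the Brascamp–Lieb inequality [17], $\operatorname{Var}_\mu\Phi\le\mu[\nabla\Phi^\top(\nabla^2U)^{-1}\nabla\Phi]$, to $\Phi=s^2$. ∎

**Lemma 7.** *(a) $v\lesssim\rho^2$.*

*(b) If $v>0$ and $0<a\le1/(8\kappa)$, then*
$$\mu(s\le a^2\sqrt v)\lesssim\frac1{\log(1/a)}+\frac{a\rho}{\sqrt v}.$$

*Proof.* Keep $f$ as above and put $B=G_*(I+n\Sigma_*)^{-1}$. Diagonalizing $\Sigma_*$ gives
$$\operatorname{tr}B^*G_*=v,\qquad\|G_*B^*\|_{op}\le v,\qquad\|B\|_{HS}^2\le v,\qquad\|B\|_{op}^2\le\frac1{4n}.$$

Consider the vector field $\Xi=B^*f$. By Lemma 5(a),

$$\operatorname{div}\Xi=\tfrac12\operatorname{tr}B^*G_\theta\ge\tfrac12(v-4\kappa s\sqrt v). \tag{14}$$

Where $s>0$, the same lemma gives

$$|\nabla s\cdot\Xi|=\frac{|\langle f,G_\theta B^*f\rangle|}{2s}\le\frac s2(v+4\kappa s\sqrt v). \tag{15}$$

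Also $|\Xi\cdot g|\le s\|Bg\|$. By (11) and (13),

$$\mu\|Bg\|^2=\operatorname{tr}B^*B(I+n\bar\Sigma)\le2v+8\kappa^2\rho^2. \tag{16}$$

(a) Integration by parts, (14), (16) and Cauchy–Schwarz give
$$\tfrac12(v-4\kappa\rho\sqrt v)\le\rho\,(2v+8\kappa^2\rho^2)^{1/2}.$$
Thus $v\lesssim\rho\sqrt v+\rho^2$, which proves (a). By (16), it follows that $\mu\|Bg\|^2\lesssim\rho^2$.

(b) Let $\chi=\chi_{a,\sqrt v}$. On the support of $\chi(s)$ we have $s\le a\sqrt v$, so $4\kappa s\sqrt v\le v/2$. By (12), (14) and (15),
$$\operatorname{div}(\chi(s)\Xi)\ge\frac v4\chi(s)-\frac{3v}{2\log(1/a)}.$$
The $\mu$-integral of the left side equals $\mu[\chi(s)\,\Xi\cdot g]\lesssim a\sqrt v\,\rho$. Divide by $v$ and use $\mu(s\le a^2\sqrt v)\le\mu[\chi(s)]$. ∎

Since $|s(\theta)-\hat s|^2\le J(p_\theta,\hat p)$, Lemma 6(a) gives $\rho^2\lesssim v+\hat s^2$ and $\hat s^2\lesssim v+\rho^2$. Together with Lemma 7(a), this proves that for every data set

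$$\rho^2\asymp v+\hat s^2. \tag{17}$$

## 5. The posterior mode

Put
$$Y_i=\phi^{p_*}(i,X_i),\qquad C_i=\mathbb EY_iY_i^\top,\qquad\theta_i=\vartheta(t-Y_i).$$
Then $\mathbb EY_i=0$, $|Y_i|\le2\kappa$, $\sum_iY_i=t-\mathbb Et$ and $\sum_iC_i=n\Sigma_*$. The vector $\theta_i$ does not depend on $X_i$.

Using (7), define
$$T=(\hat\theta-m)\cdot\sum_iY_i=nJ(\hat p,p_m)+|\hat\theta-m|^2,$$
$$T_i=(\hat\theta-\theta_i)\cdot Y_i=nJ(\hat p,p_{\theta_i})+|\hat\theta-\theta_i|^2.$$
Since $\vartheta$ is 1-Lipschitz, $T$ is bounded and $T_i\le4\kappa^2$. Since $\mathbb E[(\theta_i-m)\cdot Y_i]=0$,

$$\mathbb ET=\sum_i\mathbb ET_i. \tag{18}$$

Let $\mathbb E_i$ denote expectation over $X_i$ alone.

**Lemma 8.** *We have $\sum_i\mathbb E_iT_i\lesssim n(v+\hat s^2)$ pointwise, and $\mathbb ET\lesssim nr^2$.*

*Proof.* Differentiating $\vartheta$ along a segment gives
$$T_i=\int_0^1Y_i^\top\big(I+n\Sigma_{\vartheta(t-uY_i)}\big)^{-1}Y_i\,du.$$
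Every point $\vartheta(t-uY_i)$, including $\hat\theta$, lies within $2\kappa$ of $\theta_i$. By (8) and Lemma 5(b), the matrix $\Sigma$ at such a point lies between $e^{-4\kappa^2}\Sigma_{\theta_i}$ and $e^{4\kappa^2}\Sigma_{\theta_i}$. We use this once before taking $\mathbb E_i$ and once afterwards:
$$\mathbb E_iT_i\le\operatorname{tr}C_i(I+ne^{-4\kappa^2}\Sigma_{\theta_i})^{-1}\le\operatorname{tr}C_i(I+ne^{-8\kappa^2}\Sigma_{\hat\theta})^{-1}.$$

Sum over $i$ and apply Lemma 5(b) with $p=p_*$ and $q=\hat p$. With $\gamma=e^{-L-8\kappa^2}$, we obtain for every $L\ge0$

$$\begin{aligned}\frac1n\sum_i\mathbb E_iT_i&\le\operatorname{tr}\Sigma_*(I+n\gamma\Sigma^\circ)^{-1}\\&\le\gamma^{-1}\psi(\Sigma^\circ)+\operatorname{tr}(\Sigma_*-\Sigma^\circ)\\&\le e^{L+8\kappa^2}v+4\kappa^2P_*(\hat p<e^{-L}p_*).\end{aligned} \tag{19}$$

Taking $L=\log4$ and using (9) proves the first claim.

For the second, take $L=64\kappa^2+\log4$. Split according to whether $p_m\le p_*/4$, and use (9):
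$$P_*(\hat p<e^{-L}p_*)\le P_*(p_m\le p_*/4)+4P_m(\hat p\le e^{-64\kappa^2}p_m)\le4b^2+\frac{J(\hat p,p_m)}{8\kappa^2}.$$
Since $nJ(\hat p,p_m)\le T$, equations (18) and (19) give
$$\mathbb ET\le ne^{L+8\kappa^2}v+16\kappa^2nb^2+\tfrac12\mathbb ET.$$
Absorbing the last term completes the proof. ∎

The next lemma localizes (18). It shows that when the bias dominates, the mode is unlikely to be much closer to the truth than $p_m$ is.

**Lemma 9.** *Suppose that $nv>1/2$, $0<a\le1/(8\kappa)$ and $\sqrt v\le a^3b$. Then $\Pr(\hat s\le a^2b)\lesssim1/\log(1/a)$.*

*Proof.* Put $\chi=\chi_{a,b}$ and $\ell=\log(1/a)$, and let
$$s_i=s(\theta_i),\qquad\sigma=\max(\hat s,a^2b),\qquad\sigma_i=\max(s_i,a^2b).$$
The hypotheses give $a^2b\ge\sqrt v/a\ge4\kappa/\sqrt n$. Hence

$$|\hat s-s_i|\le\sqrt{T_i/n}\le2\kappa/\sqrt n\le a^2b/2. \tag{20}$$

Thus $\sigma/2\le\sigma_i\le2\sigma$. Also $v\le\sigma^2$, so Lemma 8 gives

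$$\sum_i\mathbb E_iT_i\lesssim n\sigma^2. \tag{21}$$

Because $\mathbb E[\chi(s_i)\,Y_i\cdot(\theta_i-m)]=0$, we have

$$\mathbb E[T\chi(\hat s)]=\sum_i\mathbb E[\chi(\hat s)T_i]+\sum_i\mathbb E\big[(\chi(\hat s)-\chi(s_i))\,Y_i\cdot(\theta_i-m)\big]. \tag{22}$$

*The left side.* On $\{\hat s\le a^2b\}$ we have $T\ge nh^2(\hat p,p_m)\ge n(1-a^2)^2b^2$. So the left side is at least $\frac12nb^2\Pr(\hat s\le a^2b)$.

*The first sum.* We have
$$\chi(\hat s)\le\mathbf 1\{\sigma_i\le2ab\}\le\mathbf 1\{\sigma\le4ab\},$$
and the middle term does not depend on $X_i$. By (21), the first sum is therefore at most
$$\mathbb E\Big[\mathbf 1\{\sigma\le4ab\}\sum_i\mathbb E_iT_i\Big]\lesssim na^2b^2.$$

*The second sum.* Suppose that $y$ lies between $\hat s$ and $s_i$ and that $\chi'(y)\ne0$. Then $y\ge a^2b$, and (20) gives $y\ge\sigma_i/2$. By (12) and (20),
$$|\chi(\hat s)-\chi(s_i)|\le\frac{4\sqrt{T_i/n}}{\sigma_i\ell}.$$

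Let $V_i=(\theta_i-m)^\top C_i(\theta_i-m)$. Apply Cauchy–Schwarz first under $\mathbb E_i$ and then over $i$. Using $\sigma_i\ge\sigma/2$ and (21), the second sum is at most

$$\frac4{\ell\sqrt n}\,\mathbb E\sum_i\frac{(\mathbb E_iT_i)^{1/2}V_i^{1/2}}{\sigma_i}\lesssim\frac1\ell\,\mathbb E\Big(\sum_iV_i\Big)^{1/2}. \tag{23}$$

The functions $(\hat\theta-m)\cdot\phi$ and $\log(\hat p/p_m)$ differ by a function of $i$ alone. Also $C_i\preceq\kappa^2I$. Hence
$$\sum_iV_i\le2nP_*\log^2(\hat p/p_m)+2\kappa^2\sum_iT_i.$$

Where both $\hat p$ and $p_m$ exceed $p_*/4$, the mean value theorem gives $\sqrt{p_*}\,|\log(\hat p/p_m)|\le4|\sqrt{\hat p}-\sqrt{p_m}|$. The remaining set has $P_*$-measure at most $4\hat s^2+4b^2$ by (9), and there we use (8). Thus
$$nP_*\log^2(\hat p/p_m)\le16T+16\kappa^2T\,n(\hat s^2+b^2).$$

Since $n\hat s^2\le2T+2nb^2$, we conclude that
$$\Big(\sum_iV_i\Big)^{1/2}\lesssim1+T+nb^2+\sum_iT_i.$$
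By (18), Lemma 8 and $1/2<nv\le nb^2$, the right side has expectation $\lesssim nb^2$. So (23) is $\lesssim nb^2/\ell$.

Substituting the three bounds into (22) gives $\Pr(\hat s\le a^2b)\lesssim a^2+1/\ell\lesssim1/\ell$. ∎

## 6. Proof of Theorem 1

**Part (i) in finite dimension.** We have $|\hat s-b|^2\le T/n$. The second claim of Lemma 8 therefore gives $\mathbb E\hat s^2\lesssim r^2$. The first claim and (18) give
$$b^2\le2\mathbb E\hat s^2+2\mathbb ET/n\lesssim v+\mathbb E\hat s^2.$$
Hence $v+\mathbb E\hat s^2\asymp r^2$. By (17), $\mathbb E\rho^2\asymp r^2$, which is (i).

**Part (ii) in finite dimension.** Write $\eta=a^{12}$. By enlarging $C$, we may assume that $a$ is smaller than a constant depending only on $\kappa$.

*Case 1: $\sqrt v>a^3b$.* Then $r\le2a^{-3}\sqrt v$, so $\eta r\le a^8\sqrt v$. Apply Lemma 7(b) with $a^4$ in place of $a$, and use $\mathbb E\rho\lesssim r$:
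$$\mathbb E\mu(s<\eta r)\lesssim\frac1{\log(1/a)}+\frac{a^4r}{\sqrt v}\lesssim\frac1{\log(1/a)}.$$

*Case 2: $\sqrt v\le a^3b$.* Then $r\le2b$. By Lemma 9, outside an event of probability $\lesssim1/\log(1/a)$ we have $\hat s>a^2b$. In that case $\rho\gtrsim a^2b$ by (17), so $\eta r\le\rho/2$ for small $a$. Lemma 6(b) and Chebyshev's inequality then give
$$\mu(s<\eta r)\le\mu(s^2\le\rho^2/4)\le\frac{16}{9n\rho^2}\lesssim\frac1{na^4b^2}\le\frac{a^2}{nv}\le2a^2.$$
This proves (ii).

**Passage to infinite dimension.** Fix $n$. Let $W_N=\sum_{k\le N}Z_k\phi_k$, and attach a subscript $N$ to the quantities defined from this prior.

By the min–max principle, the eigenvalues of the compressions of $\Sigma_*$ to $\mathbb R^N$ increase to the $\lambda_k$. So $v_N\to v$.

Let $\Psi$ be the objective in (3), and let $\pi_N$ be the coordinate projection. The vector $m_N$ minimizes $\Psi$ on $\mathbb R^N$, so strong convexity gives
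$$\tfrac12|m_N-m|^2\le\Psi(m_N)-\Psi(m)\le\Psi(\pi_Nm)-\Psi(m)\to0.$$
Inequality (8) also holds on $\ell^2$, so $b_N\to b$.

At each point of $\Omega$, $W_N\to W$ almost surely. The variables $e^{W_N}$ have second moments at most $e^{2\kappa^2}$. Hence $\int|e^{W_N}-e^W|\,d\bar\nu\to0$ in prior mean. It follows that $h(p_{W_N},p_W)\to0$ in prior probability. Likewise, for every data set, the likelihoods $\prod_ip_{W_N}(i,X_i)$ converge in prior probability to $\prod_ip_W(i,X_i)>0$.

By Jensen's inequality, these likelihoods are at most
$$\exp\sum_i\Big(W_N(i,X_i)-\int W_N(i,\cdot)\,d\nu\Big).$$
The exponent is a centred Gaussian variable with variance at most $4n^2\kappa^2$. So the likelihoods are uniformly integrable and converge in $L^1$ of the prior.

Therefore the posterior law of the bounded variable $h(p,p_*)$ converges weakly for every data set, and so does its average over the data. Part (i) passes to the limit. Part (ii) does too, by the portmanteau theorem for open sets. ∎

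## 7. Proof of Theorem 3

We first recall why the Prékopa–Leindler inequality holds for $\Pi$. Let $f,f_1,f_2\ge0$ be Borel functions with $f(\frac{u+w}2)^2\ge f_1(u)f_2(w)$ for all $u,w$. Log-concavity and inner regularity give
$$\Pi(f>e^{(x+y)/2})^2\ge\Pi(f_1>e^x)\,\Pi(f_2>e^y).$$
Since $\Pi[f]=\int e^x\,\Pi(f>e^x)\,dx$, the one-dimensional Prékopa–Leindler inequality yields $\Pi[f]^2\ge\Pi[f_1]\Pi[f_2]$.

Let $h_z$ denote the Hellinger distance between conditional densities given $z$. Put
$$\Lambda(w)=\prod_i\frac{p_w(X_i\mid\xi_i)}{p_*(X_i\mid\xi_i)},\qquad H(w)=\sum_ih_{\xi_i}^2(p_w,p_*),$$
and abbreviate $h=h(p_w,p_*)$ and $K=K(p_*,p_w)$. Note that $0<\Pi[\Lambda]<\infty$ almost surely.

In an exponential family,
$$p_{(u+w)/2}(\cdot\mid z)=\frac{\sqrt{p_u(\cdot\mid z)\,p_w(\cdot\mid z)}}{1-h_z^2(p_u,p_w)/2}.$$
The triangle inequality gives $\sum_ih_{\xi_i}^2(p_u,p_w)\ge H(w)/2-H(u)$. Therefore
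$$\Lambda\big(\tfrac{u+w}2\big)^2\ge\Lambda(u)e^{-H(u)}\cdot\Lambda(w)e^{H(w)/2}.$$
With $D=\Pi[\Lambda e^{-H}]$, Prékopa–Leindler gives $\Pi[\Lambda]^2\ge D\;\Pi[\Lambda e^{H/2}]$.

Put $R=\Pi[\Lambda e^{nh^2/4-H/2}]$. By Cauchy–Schwarz,

$$\Pi_n\big[e^{nh^2/8}\big]^2\le\frac{R\;\Pi[\Lambda e^{H/2}]}{\Pi[\Lambda]^2}\le\frac RD. \tag{24}$$

Given the covariates, $\Lambda(w)$ has mean at most one. Since $e^{-y}\le1-y/2$ on $[0,1]$, we also have $\mathbb Ee^{-H(w)/2}\le e^{-nh^2/4}$. Hence $\mathbb ER\le1$.

*Proof of (5).* Let $dQ\propto e^{-2nK}d\Pi$. By Jensen's inequality,
$$\log D\ge\log\Pi[e^{-2nK}]+Q[\log\Lambda-H+2nK].$$
The last term has expectation $nQ[K-h^2]\ge0$. Fubini's theorem applies because $\mathbb E|\log\Lambda|\le n(K+2)$ and $Q[K]<\infty$. Take logarithms and expectations in (24), and use $\mathbb E\log R\le0$.

*Proof of (6).* Now let $Q$ be $\Pi$ conditioned on the set in the hypothesis. Then
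$$\log D\ge-cn\varepsilon^2+Q[\log\Lambda-H].$$
The last term is a sum of $n$ i.i.d. variables. Each has mean at least $-2\varepsilon^2$. Each has second moment at most $6\varepsilon^2$, because $h_z^4\le2h_z^2$.

By Chebyshev's inequality, $D\ge e^{-(c+3)n\varepsilon^2}$ outside an event of probability at most $6/(n\varepsilon^2)$. By Markov's inequality, $R\le e^{n\varepsilon^2}$ outside an event of probability at most $1/(n\varepsilon^2)$. When both bounds hold, (24) and Markov's inequality under $\Pi_n$ give (6). ∎

## 8. Proofs for the examples

If $\log p_*$ is bounded, Lemma 5(b) shows that $\Sigma_*$ lies between two constant multiples of the corresponding operator for the uniform density. By (10) and truncation, $v_n$ may then be computed, up to constants, for the uniform density.

**Proof of Corollary 4.** Brownian motion has the expansion (2) with $\phi_k=(\sqrt2-e_k)/(\pi k)$. Hence
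$$v_n\asymp\sum_k\frac1{n+\pi^2k^2}\asymp n^{-1/2}.$$

Let $u=\log p_m\in H^1[0,1]$ and $y=e^{w_*}-e^u$. The Euler–Lagrange equation of (3) is

$$\int u'g'=n\int yg\qquad\text{for all }g\in H^1[0,1]. \tag{25}$$

It holds initially when $g(0)=0$, and it extends to constants because $\int y=0$.

Let $A=\|w_*\|_\infty$, and take $g=\max(u-A,0)$ or $g=\min(u+A,0)$. The left side of (25) is nonnegative, and the right side is negative unless $g=0$. So $|u|\le A$. With $\delta=w_*-u$, it follows that
$$b_n^2\asymp\|\delta\|_2^2\asymp\|y\|_2^2\asymp\int y\delta.$$

Denote cosine coefficients by subscripts, and put $\omega_k=\pi^2k^2/n$. Taking $g=e_k$ in (25) gives $y_k=\omega_k(a_k-\delta_k)$. Let
$$c_k=\min(1,\omega_k)|a_k|,\qquad |c|^2=\sum_{k\ge1}c_k^2.$$
Since $a_k=\delta_k+y_k/\omega_k$, we have $c_k\le|\delta_k|+|y_k|$. Thus $|c|\lesssim b_n$.

The same identity gives both $y_k\delta_k\le a_ky_k$ and $y_k\delta_k\le\omega_ka_k\delta_k$. Hence $y_k\delta_k\le c_k(|y_k|+|\delta_k|)$. Summing over $k\ge1$ and using $\int y=0$ gives $b_n^2\lesssim|c|\,b_n$.

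So $b_n\asymp|c|$, which proves the formula. The remaining assertions follow from Corollary 2, by splitting the sum at $k=\sqrt n$ and summing the lower part over dyadic blocks. ∎

**Example A.** Here $v_n\asymp\sum_k(n+e^{2k})^{-1}\asymp\log n/n$, and $b_n^2=O(1/n)$ by (4).

On the other hand, $\|W\|_\infty<\varepsilon$ implies $|Z_k|<\varepsilon e^k$ for every $k$. Therefore, for small $\varepsilon$,
$$-\log\Pr(\|W\|_\infty<\varepsilon)\ge\sum_{k\le\log(1/\varepsilon)}\big(\log(1/\varepsilon)-k\big)\gtrsim\log^2(1/\varepsilon).$$
So (1) forces $\varepsilon_n\gtrsim\log n/\sqrt n$. ∎

**Example B.** Since $Z_k/\log(k+1)\to0$ almost surely, the series converges uniformly. So $W$ is a tight Gaussian element of $C[0,1]$, and $w_*=0$ lies in its support.

We have $m=0$ and $b_n=0$. For every $j$,
$$v_n\le\frac jn+\sum_{k>j}\lambda_k\le\frac jn+\sum_{k>j}(\Sigma_*)_{kk}\lesssim\frac jn+2^{-j}.$$
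Taking $j=\lceil\log_2n\rceil$ gives $r_n^2\lesssim\log n/n$.

Finally, $\|W\|_\infty<\varepsilon$ implies $|Z_k|<1$ for all $k\le e^{1/\varepsilon}-1$. The small ball exponent is therefore $\gtrsim e^{1/\varepsilon}$ for small $\varepsilon$, and (1) forces $\varepsilon_n\gtrsim1/\log n$. ∎

## References

1. A. W. van der Vaart and J. H. van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. *Ann. Statist.* 36 (2008), 1435–1463.
2. I. Castillo. Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Stat.* 2 (2008). arXiv:0807.2734.
3. V. Spokoiny and M. Panov. Accuracy of Gaussian approximation in nonparametric Bernstein–von Mises theorem. arXiv:1910.06028.
4. U. Marteau-Ferey, D. Ostrovskii, F. Bach and A. Rudi. Beyond least-squares: fast rates for regularized empirical risk minimization through self-concordance. COLT 2019. arXiv:1902.03046.
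5. E. Dolera, S. Favaro and M. Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130 (2026).
6. S. Agapiou, M. Dashti and T. Helin. Rates of contraction of posterior distributions based on $p$-exponential priors. *Bernoulli* 27 (2021), 1616–1642.
7. M. Giordano. Besov-Laplace priors in density estimation: optimal posterior contraction rates and adaptation. *Electron. J. Stat.* 17 (2023), 2210–2249.
8. T. Zhang. From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34 (2006).
9. A. Bhattacharya, D. Pati and Y. Yang. Bayesian fractional posteriors. *Ann. Statist.* 47 (2019).
10. A. Barron, M. J. Schervish and L. Wasserman. The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* 27 (1999).
11. C. Borell. Convex measures on locally convex spaces. *Ark. Mat.* 12 (1974).
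12. R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).
13. T. Koren and K. Levy. Fast rates for exp-concave empirical risk minimization. NeurIPS 2015.
14. J. Mourtada and L. Rosasco. An elementary analysis of ridge regression with random design. *C. R. Math.* 360 (2022).
15. F. Bach. Self-concordant analysis for logistic regression. *Electron. J. Stat.* 4 (2010).
16. B. Maurey. Some deviation inequalities. *Geom. Funct. Anal.* 1 (1991).
17. H. J. Brascamp and E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* 22 (1976).
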